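# Minimax optimal survival trees and forests: removing splitting bias without a censoring model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censoring distorts the comparisons by which a survival tree chooses its splits. Cui, Zhu, Zhou and Kosorok corrected this bias by inverse probability weighting and obtained a rate that depends only on the number $d_0$ of failure variables. Their theorem needs a consistent censoring model, weakly dependent covariates and strong marginal signals, and its rate is not optimal. We remove these requirements and attain the optimal rate. First, we prove that the uniform error of a tree is controlled by its stratified log-rank residuals on the nodes of any accurate competitor. Second, we select a tree by these residuals and prove an oracle inequality, uniformly in time and covariates. For smoothness $\beta$ in ambient dimension $d$ it gives the rate $\{\log(nd)/n\}^{\beta/(2\beta+d_0)}$ adaptively, and we prove a matching lower bound. Third, when marginal signals are present, a screened version has cost linear in $d$ and its rate does not involve $d$.

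**Keywords:** random forests, survival analysis, splitting bias, oracle inequality, minimax rate.

## 1. Introduction

Random forests [4] are a standard tool for nonparametric prediction, and their theory for regression is now substantial. Consistency is known for additive models [23] and under impurity decrease conditions [6], and adaptive concentration bounds were given in [24]. Bayesian trees [22] and, recently, empirical risk minimizing trees [25] are minimax optimal up to logarithms over sparse classes. These rates concern integrated or empirical squared error. Uniform accuracy is more delicate, and greedy trees can fail to have any polynomial uniform rate [5].

Less is known for right-censored outcomes. Random survival forests [16] were proved consistent for finitely valued covariates in [15], and the recent multi-state theory of [3] has the same restriction. The cure-fraction forests of [21] are consistent under assumed localization conditions. Outside the tree literature, uniform rates for kernel estimators in a fixed dimension go back to [2, 9], and adaptive minimax results for the conditional hazard in integrated loss appear in [7, 11].

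The closest work is that of Cui, Zhu, Zhou and Kosorok [8]. They showed that the within-node Nelson–Aalen estimator targets a hazard contaminated by censoring, and proposed a weighted splitting rule. For Lipschitz hazards and minimum node size $k$, their Theorem 5.1 bounds the error at a fixed covariate value by $k^{-1/2}+(k/n)^{c_1/d_0}$ up to logarithms, with $c_1<1/8$. This is slower than $n^{-1/(2+8d_0)}$ for every $k$, although their Remark 4.4 anticipates a better exponent for midpoint splits. The theorem assumes a consistent estimator of the censoring distribution, boundedly many censoring variables, weak dependence among covariates, and a sufficiently large marginal signal for each failure variable.

We show that none of these four assumptions is needed. In the Lipschitz case our estimator has error of order $\{\log(nd)/n\}^{1/(2+d_0)}$, uniformly over all covariate values, and no estimator can do better even if the censoring distribution is known. The estimator also adapts to higher and anisotropic smoothness. It searches over sets of variables. Under the signal condition of [8], screening makes the cost linear in $d$ and improves the rate to $(\log n/n)^{1/(2+d_0)}$. To our knowledge these are the first minimax optimal uniform rates for a sparse conditional cumulative hazard in high dimension, for any method.

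Several ingredients are borrowed. The terminal node estimator is Aalen's least squares estimator [1], localized as in [18]. Cumulative martingale residuals as a model check are due to [19], and multiscale residual criteria appear in [10]. Our selection rule follows the pattern of Goldenshluger and Lepski [14]; see also [17]. Their comparisons rely on commuting smoothers, and dependent covariates and censoring destroy that property. The main new step, Theorem 3.1, replaces it. Its proof uses a passage from $L_2$ to uniform bounds familiar from backfitting [20].

Section 2 defines the models, and Section 3 studies the splitting bias. Section 4 gives the oracle inequality and the minimax rates. Section 5 treats screening, and Section 6 discusses limitations. Proofs are in the appendices.

## 2. Survival tree and forest models

We observe $n\ge3$ i.i.d. copies $(X_i,Y_i,\delta_i)$ of $(X,Y,\delta)$, where $X\in[0,1]^d$, $Y=T\wedge C$, $\delta=1(T\le C)$ and $T\perp C\mid X$. Fix a horizon $\tau$. The cumulative hazard function (CHF) $\Lambda(t\mid x)$ of $T$ is continuous in $t$, vanishes at $t=0$, and is bounded on $[0,\tau]\times[0,1]^d$. No continuity is required of the law of $C$. Write
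$$N(t)=1(Y\le t,\delta=1),\qquad K(t)=1(Y\ge t),\qquad \|f\|=\sup_{t\le\tau,\;x\in[0,1]^d}|f(t\mid x)|.$$
Let $\mathbb P_n$ denote the sample mean and $|A|$ the volume of a set $A$. Given $X$, the process $N(t)-\Lambda(t\wedge Y\mid X)$ is a mean zero martingale [13, Section 1.3].

Fix a polynomial degree $q\ge0$ and a bound $r\ge1$ on the number of splitting variables. Put
$$p=(q+1)^r,\qquad L=r\log\{(q+1)nd\}.$$
We use symmetric dyadic trees, in which all nodes at one depth are halved along the same variable. Such a tree is described by a vector $m=(m_1,\dots,m_d)$, where $m_j$ counts the levels that use variable $j$. Its terminal nodes are the $2^{|m|}$ boxes with side lengths $2^{-m_j}$, where $|m|=\sum_jm_j$. Let $\mathcal T$ be the set of $m$ with at most $r$ nonzero entries and $2^{|m|}\le n$. A *node* will mean a terminal node of some $m\in\mathcal T$.

For a node $A$ of $m$, let $\Psi_A$ consist of the products of Legendre polynomials of degree at most $q$ in each variable with $m_j>0$, rescaled to $A$ and set to zero outside $A$. These at most $p$ functions are orthogonal, and satisfy $|\psi|\le1$ and $\int\psi^2\ge|A|/p^2$. Let $\phi_A$ be the vector listing them, and let $V_m$ be their span over all nodes of $m$. For $x\in A$, the tree estimator is
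$$\widehat\Lambda_m(t\mid x)=\phi_A(x)^\top\int_{(0,t]}\widehat\Gamma_A(s)^{-1}\,d\,\mathbb P_n\{\phi_A(X)N(s)\},\qquad \widehat\Gamma_A(s)=\mathbb P_n\{K(s)\phi_A(X)\phi_A(X)^\top\},\tag{1}$$
with a pseudoinverse when needed. For $q=0$ this is the usual within-node Nelson–Aalen estimator.

**Assumption 1.** There are constants $0<\kappa\le1\le\zeta$ such that, for every set $J$ of at most $2r$ variables and every Borel set $\mathcal B\subseteq[0,1]^J$,
$$\mathrm{pr}(X_J\in\mathcal B,\ Y\ge\tau)\ge\kappa|\mathcal B|,\qquad \mathrm{pr}(X_J\in\mathcal B)\le\zeta|\mathcal B|.$$

This follows from Assumptions 1 and 2 of [8], but it constrains only low-dimensional margins. The censoring time may depend on all $d$ covariates. The probability $\mathrm{pr}(C\ge\tau\mid X=x)$ may even vanish for some $x$, so that inverse weights do not exist.

Unless stated otherwise, constants, including those implicit in $\lesssim$, depend only on $(\kappa,\zeta,p)$.

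## 3. Splitting bias and its detection

### 3.1 Censoring contaminated trees

Let $\Lambda_m^*$ be defined by (1) with expectations in place of sample means, and let $\Gamma_A$ be the corresponding matrix. For $q=0$ this is the censoring contaminated CHF of [8]. For a bounded function $f$, define its residual size on the tree $m$ by
$$[f]_m=\max_{A\text{ node of }m}\ \max_{\psi\in\Psi_A}\ \sup_{t\le\tau}\ \frac{\big|E\{\psi(X)f(t\wedge Y\mid X)\}\big|}{|A|}.$$
Then $[f]_m\le\zeta\|f\|$. Since $f(t\wedge Y\mid X)-f(0\mid X)=\int_{(0,t]}K(s)\,df(s\mid X)$, the definition of $\Lambda^*_m$ gives
$$E[\psi(X)\{N(t)-\Lambda_m^*(t\wedge Y\mid X)\}]=0\quad(\psi\in V_m),\qquad\text{so}\qquad[\Lambda_m^*-\Lambda]_m=0.\tag{2}$$
Thus a tree always fits its own nodes, however biased it is.

### 3.2 A motivating example

Censoring can hide a marginal signal entirely. Let $X$ be uniform, let $\tau=1$, and let $d_0\ge3$ be odd. Put
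$$s_j=\cos(\pi x_j),\qquad \chi=\prod_{j\le d_0}s_j,\qquad \bar s=d_0^{-1}\sum_{j\le d_0}s_j,\qquad z=\chi\bar s/2.$$
Let $C=1$ with probability $(1+z)/2$, and $C=0$ otherwise. For $t\le1$ let
$$F(t\mid x)=\mathrm{pr}(T\le t\mid X=x)=\frac t4\cdot\frac{1+\chi/2}{1+z}.$$
This hazard is Lipschitz in $x$, and $\mathrm{pr}(Y\ge1\mid X)\ge1/16$.

Each of the first $d_0$ variables has a marginal effect on $T$. Indeed, the reflection $x_j\mapsto1-x_j$ of all coordinates fixes $z$ and changes the sign of $\bar s$. By symmetry in $j$ and Jensen's inequality,
$$E\{F(1\mid X)s_j\}=\tfrac14E\frac{\bar s+z}{1+z}=\tfrac14E\frac z{1+z}<0.$$

However, the observed law is determined by
$$\mathrm{pr}(Y=0\mid x)=(1-z)/2,\qquad \mathrm{pr}(Y\le t,\delta=1\mid x)=t(1+\chi/2)/8.$$
Both $\chi$ and $z$ have conditional mean zero given any $d_0-2$ covariates. So $(Y,\delta)$ is independent of every set of $d_0-2$ covariates. Marginal comparisons of the observed data reveal neither the failure model nor the censoring model needed to correct them. We therefore compare whole trees.

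### 3.3 Comparing two trees

Two trees that use different variables cannot be compared on their common refinement, since most of its cells may contain no observations. The following result shows that the nodes of the two trees are enough.

**Theorem 3.1.** *Let Assumption 1 hold and let $m,m'\in\mathcal T$. Suppose that $t\mapsto g(t\mid\cdot)\in V_m+V_{m'}$ is right-continuous, has bounded variation, and vanishes at $t=0$. Then*
$$\|g\|\lesssim[g]_m+[g]_{m'}.$$

The constant does not depend on the sizes of the trees or on the variation of $g$. Define the approximation error
$$b_m=\sup_{t\le\tau}\ \inf_{v\in V_m}\ \sup_x|\Lambda(t\mid x)-v(x)|,$$
which does not involve the censoring distribution.

**Corollary 3.2.** *Under Assumption 1, for all $m,m'\in\mathcal T$,*
$$\|\Lambda_m^*-\Lambda\|\lesssim[\Lambda_m^*-\Lambda]_{m'}+b_{m'}.$$
*In particular, $\|\Lambda_m^*-\Lambda\|\lesssim b_m$.*

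So the bias of any tree, even at a single point, is visible in its residuals on the nodes of an accurate tree. The proofs are in Appendix A.

## 4. Consistency and optimality of survival trees and forests

### 4.1 A stratified log-rank rule

For a node $A$ containing $n_A$ observations, a function $\psi\in\Psi_A$ and a fitted CHF $f$, let
$$U_\psi(t;f)=\sum_{i=1}^n\psi(X_i)\{N_i(t)-f(t\wedge Y_i\mid X_i)\}.$$
When $q=0$ and $f=\widehat\Lambda_m$, this is the log-rank numerator for membership of $A$, stratified by the terminal nodes of $m$. Define
$$\rho_A=8\sqrt{n_AL}+16L,\qquad D(f)=\max_{A,\ \psi\in\Psi_A}\frac{\big(\sup_{t\le\tau}|U_\psi(t;f)|-\rho_A\big)_+}{n_A\vee1},\qquad \sigma_m=\sqrt{\frac{2^{|m|}L}{n}}.$$
The maximum runs over the nodes of all trees in $\mathcal T$.

> **Algorithm 1.** Input: the data, $q$ and $r$.
> 1. Compute $\widehat\Lambda_m$ for each $m\in\mathcal T$.
> 2. Choose $\widehat m$ to minimize $D(\widehat\Lambda_m)+\sigma_m$. The tree estimator is $\widehat\Lambda=\widehat\Lambda_{\widehat m}$.
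> 3. For a forest, run steps 1–2 on $B$ random subsamples of size $\lceil n/2\rceil$, each drawn without replacement. Truncate each fit to $[0,\log n]$ and let $\widehat\Lambda_B$ be their average.

No unknown constant enters the algorithm. For fixed $q$ and $r$, one tree costs $O\{n^2(d\log n)^{2r}\}$ operations.

### 4.2 Adaptive concentration and an oracle inequality

The next lemma transfers Section 3 to the sample. As in [8, 24], the bounds hold for all trees at once.

**Lemma 4.1.** *Under Assumption 1 there is $c_0\in(0,1]$ such that, outside an event of probability $\lesssim n^{-2}$, the following hold for all $f$ and all $m,m'\in\mathcal T$ with $\sigma_m,\sigma_{m'}\le c_0$:*

(a) $D(f)\le\|f-\Lambda\|$;

(b) $\|\widehat\Lambda_m-\Lambda_m^*\|\lesssim\sigma_m$;

(c) $[\Lambda_m^*-\Lambda]_{m'}\lesssim D(\widehat\Lambda_m)+\sigma_m+\sigma_{m'}$.

We can now state the main result. Its proof is in Appendix B.

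**Theorem 4.2.** *Let Assumption 1 hold, and put $\mathcal R=\min_{m\in\mathcal T}(b_m+\sigma_m)$. There are constants $c,M_1>0$, depending only on $(\kappa,\zeta,p)$, such that if $\mathcal R\le c$, then*
$$\sup_{t\le\tau,\ x\in[0,1]^d}\big|\widehat\Lambda(t\mid x)-\Lambda(t\mid x)\big|\le M_1\mathcal R$$
*with probability at least $1-M_1n^{-2}$. For every $B$, the forest $\widehat\Lambda_B$ satisfies the same bound with probability at least $1-M_1n^{-1}$.*

Exact sparsity is not assumed. A variable with a small effect may be omitted, at a cost recorded by $b_m$. Replacing the estimate by its running maximum in $t$ makes it monotone without increasing the error, and the bound then passes to the survival function $\exp(-\widehat\Lambda)$.

**Remark.** The oracle cannot be enlarged to all axis-parallel trees. Take $d=2$, uniform $X$, no censoring and $h=n^{-2/3}$. Consider the hazards $1+1(x_1<h)$ and $1+1(x_1<h,\,x_2\ge h)$. Each is constant on the terminal nodes of a tree whose nodes have expected size at least $n^{1/3}/2$. The two sample laws are within total variation distance $nh^2\to0$, yet the CHFs are at uniform distance $\tau$. No estimator is uniformly consistent for both. This is why we use symmetric trees, whereas general trees can be used in integrated loss [25].

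### 4.3 Minimax rates

**Assumption 2.** The law of $T$ given $X$ depends only on a set $\mathcal M_F$ of $d_0\ge1$ variables. For each $j\in\mathcal M_F$ there is $\beta_j>0$ such that $x_j\mapsto\Lambda(t\mid x)$ has $k_j=\lceil\beta_j\rceil-1$ derivatives, the last of which is $(\beta_j-k_j)$-Hölder with constant $L_0$. This holds for all $t\le\tau$ and all values of the other variables.

The Lipschitz assumption of [8] implies the case $\beta_j=1$. We do not need a hazard rate to exist. Put
$$\beta=\frac{d_0}{\sum_{j\in\mathcal M_F}1/\beta_j},\qquad\epsilon_{n,d}=\Big\{\frac{\log(nd)}n\Big\}^{\beta/(2\beta+d_0)}.$$

**Theorem 4.3.** *Let Assumptions 1 and 2 hold, with $r\ge d_0$ and $q+1\ge\max_j\beta_j$. There are constants $c,M_2>0$, depending only on $\kappa,\zeta,q,r,L_0$ and the $\beta_j$, such that if $\epsilon_{n,d}\le c$, then*
$$\|\widehat\Lambda-\Lambda\|\le M_2\,\epsilon_{n,d}$$
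*with probability at least $1-M_2n^{-2}$. The forest satisfies the same bound with probability at least $1-M_2n^{-1}$.*

The algorithm is not told $\mathcal M_F$, $d_0$, $L_0$ or the $\beta_j$. The rate is exact, including the logarithm.

**Theorem 4.4.** *Fix $d_0$, the $\beta_j$, $L_0$ and $\tau$. Let $X$ be uniform, and let the law of $C$ given $X$ be arbitrary and known. There are $c>0$ and $n_0$ such that, whenever $n\ge n_0$, $d\ge d_0$ and $\log(nd)\le n$,*
$$\inf_{\widetilde\Lambda}\ \sup_\Lambda\ \mathrm{pr}\big(\|\widetilde\Lambda-\Lambda\|\ge c\,\epsilon_{n,d}\big)\ge\tfrac12.$$
*The infimum is over all estimators. The supremum is over CHFs that satisfy Assumption 2 and have hazard rates in $[1,2]$.*

These models satisfy Assumption 1 when $\mathrm{pr}(C\ge\tau\mid X)$ is bounded away from zero. Hence knowing the censoring distribution does not improve the minimax rate. In contrast with integrated loss, where $\log d$ enters through a separate additive term [26], here it enters the nonparametric term. The proofs are in Appendix C.

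## 5. A screened survival tree

We now show that the search over variables is unnecessary under the conditions of [8].

**Assumption 3.** For all $x$, $\mathrm{pr}(Y\ge\tau\mid X=x)\ge M>0$. The density of $X$ lies in $[1/\zeta,\zeta]$.

Let the weight be either $w\equiv1$ or $w(t,x)=1/\mathrm{pr}(C\ge t\mid X=x)$. Let $\widehat w\ge0$ be any estimate of it, possibly computed from the same data, and put
$$\eta_n=\mathbb P_n\sup_{t\le\tau}|\widehat w(t,X)-w(t,X)|.$$
In the first case we take $\widehat w\equiv1$, so that $\eta_n=0$. In the second, $\eta_n\to0$ in probability if the censoring distribution is estimated uniformly consistently.

For a half-space $\mathcal B$ and a fixed $\alpha\in(0,1/2)$, define
$$\Lambda^w_{\mathcal B}(t)=\int_{(0,t]}\frac{d\,E\{1_{\mathcal B}(X)w(Y,X)N(s)\}}{E\{1_{\mathcal B}(X)w(s,X)K(s)\}},\qquad\Delta_j=\sup_{\alpha\le a\le1-\alpha,\ t\le\tau}\big|\Lambda^w_{\{x_j\ge a\}}(t)-\Lambda^w_{\{x_j<a\}}(t)\big|.$$
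Let $\widehat\Delta_j$ be the sample version with weight $\widehat w$. It is the marginal splitting statistic of [8] at the root node.

> **Algorithm 2.** Input: the data, $q$, $\alpha$, $\widehat w$ and a threshold $\theta\in(0,1]$.
> 1. Let $\widehat J=\{j:\widehat\Delta_j\ge\theta\}$.
> 2. Run Algorithm 1 on the variables in $\widehat J$, with $d$ and $r$ both replaced by $|\widehat J|$. If $\widehat J$ is empty, return the Nelson–Aalen estimator.

**Assumption 4.** $\Delta_j\ge2\theta$ for every $j\in\mathcal M_F$.

**Theorem 5.1.** *Let Assumptions 2–4 hold, with $q+1\ge\max_j\beta_j$. There are constants $c,M_3>0$, not depending on $n$ or $d$, such that if $\log d\le cn$, then with probability at least $1-M_3n^{-2}-\mathrm{pr}(\eta_n>c)$,*
$$\mathcal M_F\subseteq\widehat J,\qquad|\widehat J|\le M_3,\qquad\|\widehat\Lambda-\Lambda\|\le M_3\Big(\frac{\log n}n\Big)^{\beta/(2\beta+d_0)}.$$
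*The same holds for the forest, with $n^{-1}$ in place of $n^{-2}$.*

Given the weights, step 1 costs $O(dn^2)$ operations. On the event of the theorem, step 2 costs $n^2$ times a power of $\log n$. By Theorem 4.4 with $d=d_0$, the rate is the minimax rate of a statistician who is told $\mathcal M_F$.

The proof, in Appendix D, does not try to keep irrelevant variables out of $\widehat J$. A Bessel inequality shows that only boundedly many can enter, as in sure screening [12], and Theorem 4.3 shows that they do not affect the rate. This is why weak dependence is not needed.

**Remark.** With inverse censoring weights, $\Lambda^w_{\mathcal B}$ is the quantity $\ell^\pm$ of [8]. Their Assumption 7, used only at the root, therefore gives Assumption 4 for small $\alpha$ and $\theta$. With $w\equiv1$ we have $M\ell^\pm\le\Lambda^w_{\mathcal B}\le\ell^\pm/M$, so their Assumption 6 does the same. Theorem 5.1 thus covers the settings of their Theorems 4.7 and 5.1. In the first setting it also removes the censoring variables from the exponent without any weighting.

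## 6. Discussion

Splitting bias can be removed without estimating the censoring distribution. A tree that approximates the failure CHF has little contamination under any censoring allowed by Assumption 1, and stratified log-rank residuals identify such a tree at the optimal rate.

Our results concern Algorithms 1 and 2, and say nothing about the greedy log-rank forests in current software. Without marginal signals the cost grows like $d^{2r}$. The example in Section 3.2 suggests that some such growth is necessary, but we have not proved a computational lower bound. The constants in $\rho_A$ were chosen for the proofs, and we have not studied numerical performance.

The table lists the notation used in the appendices.

| Symbol | Meaning |
|---|---|
| $\widehat\Lambda_m$, $\Lambda_m^*$ | Tree estimator and its population version |
| $b_m$, $\sigma_m$ | Approximation error and stochastic error |
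| $[f]_m$, $D(f)$ | Population and sample residual sizes |
| $\Pi_m$ | Orthogonal projection of $L_2([0,1]^d)$ onto $V_m$ |
| $\mathrm{av}_Af$ | Lebesgue average of $f$ over $A$ |
| $\mathrm{av}_mf$ | Function equal to $\mathrm{av}_Af$ on each node $A$ of $m$ |
| $m\wedge m'$ | Coordinatewise minimum |

## Appendix A. Proofs for Section 3

On a node $A$, the projection $\Pi_m$ has kernel $\sum_{\psi\in\Psi_A}\psi(x)\psi(y)/\int\psi^2$. This is bounded by $p^2/|A|$, because $\sum_{k\le q}(2k+1)=(q+1)^2$. Hence
$$|\Pi_mf|\le p^2\,\mathrm{av}_m|f|,\qquad\sup_A|v|\le p^2\,\mathrm{av}_A|v|\quad(v\in V_m).\tag{3}$$
The second inequality holds on any box, for any polynomial in at most $r$ variables with degree at most $q$ in each.

Each $\Pi_m$ is a tensor product of univariate projections onto nested spaces. Therefore
$$\Pi_m\Pi_{m'}=\Pi_{m'}\Pi_m=\Pi_{m\wedge m'}.\tag{4}$$

**Lemma A.1.** *Let $\Gamma_s$, $0\le s\le\tau$, be a left-continuous, nonincreasing family of positive definite operators on a finite-dimensional Euclidean space. Let $g$ be right-continuous and of bounded variation, with $g(0)=0$, and put $e(t)=\int_{(0,t]}\Gamma_s\,dg(s)$. For a partition $0=s_0<\dots<s_k=t$, write $R_l=\Gamma_{s_l}^{-1}$. Then, as the mesh tends to zero,*
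$$R_{k-1}e(t)-\sum_{l=1}^{k-1}(R_l-R_{l-1})e(s_l)\longrightarrow g(t).\tag{5}$$
*In particular, $|g(t)|\le2\,\mathrm{tr}(\Gamma_\tau^{-1})\sup_{s\le\tau}|e(s)|$.*

*Proof.* The left side of (5) equals $\sum_{l=1}^kR_{l-1}\{e(s_l)-e(s_{l-1})\}$. By left continuity and dominated convergence, it tends to $\int_{(0,t]}\Gamma_s^{-1}de(s)=g(t)$. Each $R_l-R_{l-1}$ is positive semidefinite, so its norm is at most its trace. The traces telescope, which gives the last claim. ∎

Fix $m,m'\in\mathcal T$ and put $H=V_m+V_{m'}$. For a weight function $\kappa\le\pi\le\zeta$ on the cube and a bounded function $f$, let $S_\pi f\in H$ be the unique solution of
$$\int\pi\,(S_\pi f)\,h'=\int fh'\qquad\text{for all }h'\in H.$$

**Lemma A.2.** *Pointwise, $|S_\pi f|\lesssim\mathcal E|f|$, where $\mathcal E=\mathrm{av}_m+\mathrm{av}_{m'}+\mathrm{av}_{m\wedge m'}$.*

*Proof.* Let $Q$ be a node of $m\wedge m'$. Multiplication by $1_Q$ preserves $H$, so it commutes with $S_\pi$, and we may work on $Q$.

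Put $h=S_\pi f$, $u=\Pi_mh$ and $v=h-u$. Then $u\in V_m$, and $v\in V_{m'}$ by (4). By (3),
$$\mathrm{av}_Q|u|+\mathrm{av}_Q|v|\lesssim\mathrm{av}_Q|h|.$$

Let $A\subseteq Q$ be a node of $m$. Separate the coordinates with $m_j>m'_j$ from the others. Then $Q=Q_1\times Q_2$ and $A=A_1\times Q_2$, with $A_1\subseteq Q_1$. For fixed $x_2\in Q_2$, the function $v(\cdot,x_2)$ is a single polynomial on $Q_1$. Applying (3) on $Q_1$ and integrating over $x_2$ gives
$$\mathrm{av}_A|v|\le p^2\,\mathrm{av}_Q|v|.$$
Now take $h'=u1_A$ in the defining equation. With (3), this yields
$$\sup_Au^2\lesssim\mathrm{av}_A(\pi u^2)=\mathrm{av}_A\{(f-\pi v)u\}\lesssim\sup_A|u|\,\big(\mathrm{av}_A|f|+\mathrm{av}_Q|h|\big).$$
The same argument bounds $v$ on the nodes of $m'$. Thus, on $Q$,
$$|h|\lesssim\mathrm{av}_m|f|+\mathrm{av}_{m'}|f|+\mathrm{av}_Q|h|.\tag{6}$$

Taking $h'=h1_Q$ gives $\kappa\,\mathrm{av}_Qh^2\le\mathrm{av}_Q(fh)$, so $\mathrm{av}_Q|h|\le\kappa^{-1}\sup_Q|f|$. By (6), $\sup_Q|S_\pi f|\lesssim\sup_Q|f|$ for every bounded $f$.

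Finally, $S_\pi$ is symmetric, because $\int f'S_\pi f=\int\pi(S_\pi f)(S_\pi f')$. Hence
$$\mathrm{av}_Q|h|=\mathrm{av}_Q\{f\,S_\pi(\operatorname{sign}h)\}\lesssim\mathrm{av}_Q|f|.$$
Substituting this into (6) proves the lemma. ∎

**Proof of Theorem 3.1.** Let $J$ be the set of variables used by $m$ or $m'$, so that $|J|\le2r$. Let $\pi_s$ be the density of the measure $\mathcal B\mapsto\mathrm{pr}(X_J\in\mathcal B,Y\ge s)$, viewed as a function on the cube. For $s\le s'\le\tau$, we have $\kappa\le\pi_{s'}\le\pi_s\le\zeta$ almost everywhere.

Give $H$ the $L_2$ inner product, and define $\Gamma_s$ by
$$\langle\Gamma_sh,h'\rangle=E\{K(s)h(X)h'(X)\}=\int\pi_shh'.$$
This family satisfies the hypotheses of Lemma A.1, and $\Gamma_s^{-1}$ agrees with $S_{\pi_s}$ on $H$. The function $e(t)=\int_{(0,t]}\Gamma_s\,dg(s)$ satisfies
$$\langle e(t),h\rangle=E\{h(X)g(t\wedge Y\mid X)\}\qquad(h\in H).$$

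Put $\varepsilon=[g]_m+[g]_{m'}$. Expanding in the bases $\Psi_A$ shows that $|\Pi_me(t)|$ and $|\Pi_{m'}e(t)|$ are at most $p^2\varepsilon$. By (4), the operator $\Pi_m+\Pi_{m'}-\Pi_m\Pi_{m'}$ is the identity on $H$. So (3) gives $|e(t)|\lesssim\varepsilon$. Lemma A.2 then gives $|\Gamma_s^{-1}e(t)|\lesssim\varepsilon$ pointwise, for all $s,t\le\tau$.

This bounds the first term of (5). For the other terms, use
$$R_l-R_{l-1}=R_{l-1}(\Gamma_{s_{l-1}}-\Gamma_{s_l})R_l$$
and Lemma A.2 to obtain
$$|(R_l-R_{l-1})e(s_l)|=\big|S_{\pi_{s_{l-1}}}\{(\pi_{s_{l-1}}-\pi_{s_l})R_le(s_l)\}\big|\lesssim\varepsilon\,\mathcal E(\pi_{s_{l-1}}-\pi_{s_l}).$$
The operator $\mathcal E$ is linear, positive and independent of $l$. The sum over $l$ therefore telescopes and is $\lesssim\varepsilon\,\mathcal E\pi_0\le3\zeta\varepsilon$. Letting the mesh tend to zero in (5) proves the theorem. ∎

**Proof of Corollary 3.2.** Let $\bar\Lambda(t\mid\cdot)=\Pi_{m'}\Lambda(t\mid\cdot)$. Its coefficients are differences of continuous nondecreasing functions of $t$. By (3), $\|\bar\Lambda-\Lambda\|\le(1+p^2)b_{m'}$.

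Put $g=\Lambda_m^*-\bar\Lambda$. By (2), $[g]_m\lesssim b_{m'}$. Also $[g]_{m'}\lesssim[\Lambda_m^*-\Lambda]_{m'}+b_{m'}$. Theorem 3.1 gives the first claim. The second follows by taking $m'=m$. ∎

## Appendix B. Proofs of Lemma 4.1 and Theorem 4.2

**Proof of Lemma 4.1.** There are at most $(1+d\log_2n)^r\le(nd)^r\le e^L$ trees. There are at most $(nd)^rnp\le e^{2L}$ pairs $(A,\psi)$. Also $n\le e^L$ and $p\le e^L$.

*Part (a).* Condition on the covariates, and let $\xi_i(t)=N_i(t)-\Lambda(t\wedge Y_i\mid X_i)$. The variable $\Lambda(T_i\wedge\tau\mid X_i)$ is stochastically dominated by a standard exponential, and $|\xi_i(\tau)|\le1\vee\Lambda(T_i\wedge\tau\mid X_i)$. Hence $E|\xi_i(\tau)|^k\le2\,k!$. Since $\xi_i(\tau)$ has mean zero,
$$E\exp\{\vartheta\psi(X_i)\xi_i(\tau)\}\le\exp(4\vartheta^2)\qquad(|\vartheta|\le1/2).$$
Doob's inequality for the martingale $U_\psi(\cdot\,;\Lambda)$ gives, for $0<\vartheta\le1/2$,
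$$\mathrm{pr}\Big\{\sup_{t\le\tau}|U_\psi(t;\Lambda)|>\rho_A\Big\}\le2\exp(-\vartheta\rho_A+4\vartheta^2n_A).$$
With $\vartheta=\frac12\min\{1,(4L/n_A)^{1/2}\}$, the right side is at most $2e^{-4L}$. So, outside an event of probability $2n^{-2}$, we have $\sup_t|U_\psi(t;\Lambda)|\le\rho_A$ for all $(A,\psi)$. Part (a) follows from
$$|U_\psi(t;f)-U_\psi(t;\Lambda)|\le n_A\|f-\Lambda\|.$$

*Concentration for parts (b) and (c).* Assumption 1 gives $\Gamma_A(s)\succeq\kappa|A|p^{-2}I$ for $s\le\tau$. The function $E\{\phi_A(X)N(s)\}$ is continuous, with variation $\lesssim|A|$. Hence $\Lambda_m^*(\cdot\mid x)$ is continuous, with variation $\lesssim1$ uniformly in $m$ and $x$.

Let $A$ be a node of $m'$, where $\sigma_{m'}\le1$. If $|Z|\lesssim1_A(X)$, Bernstein's inequality shows that, outside an event of probability $2e^{-6L}$,
$$|(\mathbb P_n-E)Z|\lesssim\sqrt{|A|L/n}+L/n\lesssim|A|\sigma_{m'}.\tag{7}$$
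Apply this to $1_A(X)$ and to $K(\tau)\psi(X)\psi'(X)$, for $\psi,\psi'\in\Psi_A$.

Next consider, for any $m\in\mathcal T$,
$$Z_{m,\psi}(t)=\psi(X)\{N(t)-\Lambda_m^*(t\wedge Y\mid X)\}.$$
Split $\psi$ into its positive and negative parts, and take the Jordan decomposition of $\Lambda_m^*$ in $t$. This writes $Z_{m,\psi}$ as a signed sum of six nondecreasing processes, each $\lesssim1_A(X)$ and each with a continuous mean. For each of them, apply (7) at $n+1$ times between which its mean increases by $\lesssim1/n$. Monotonicity then gives
$$\sup_{t\le\tau}|(\mathbb P_n-E)Z_{m,\psi}(t)|\lesssim|A|\sigma_{m'}.\tag{8}$$
We have used (7) at most a constant times $e^{4L}$ times. So all these bounds hold together outside an event of probability $\lesssim n^{-2}$. On this event, $n_A\vee1\lesssim n|A|$ and $\rho_A\lesssim n|A|\sigma_{m'}$.

*Part (b).* Let $A$ be a node of $m$. If $c_0$ is small enough, (7) gives
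$$\widehat\Gamma_A(s)\succeq\widehat\Gamma_A(\tau)\succeq\tfrac12\kappa|A|p^{-2}I\qquad(s\le\tau).$$
On $A$, write $\widehat\Lambda_m-\Lambda_m^*=\phi_A^\top g$. By (1),
$$\int_{(0,t]}\widehat\Gamma_A(s)\,dg(s)=\mathbb P_n\big[\phi_A(X)\{N(t)-\Lambda_m^*(t\wedge Y\mid X)\}\big].$$
The right side has mean zero by (2), so it is $\lesssim|A|\sigma_m$ by (8). The last claim of Lemma A.1 gives $|g(t)|\lesssim\sigma_m$.

*Part (c).* Let $A$ be a node of $m'$, and let $\psi\in\Psi_A$. The martingale property gives
$$E\{\psi(X)(\Lambda-\Lambda_m^*)(t\wedge Y\mid X)\}=EZ_{m,\psi}(t).$$
By (8), part (b) and the definition of $D$,
$$|EZ_{m,\psi}(t)|\lesssim|A|\sigma_{m'}+\frac{n_A}n\sigma_m+\frac{|U_\psi(t;\widehat\Lambda_m)|}n\lesssim|A|\{\sigma_{m'}+\sigma_m+D(\widehat\Lambda_m)\}.$$
This proves (c). ∎

**Proof of Theorem 4.2.** Work on the event of Lemma 4.1. Let $m^\circ$ attain $\mathcal R$, and take $c\le c_0$. Parts (a) and (b), together with Corollary 3.2, give
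$$D(\widehat\Lambda_{m^\circ})\le\|\widehat\Lambda_{m^\circ}-\Lambda\|\lesssim\sigma_{m^\circ}+b_{m^\circ}=\mathcal R.$$
By the choice of $\widehat m$, we have $D(\widehat\Lambda_{\widehat m})+\sigma_{\widehat m}\lesssim\mathcal R$. In particular, $\sigma_{\widehat m}\le c_0$ if $c$ is small enough. Now apply part (b), Corollary 3.2 with $m'=m^\circ$, and part (c):
$$\|\widehat\Lambda_{\widehat m}-\Lambda\|\lesssim\sigma_{\widehat m}+[\Lambda^*_{\widehat m}-\Lambda]_{m^\circ}+b_{m^\circ}\lesssim D(\widehat\Lambda_{\widehat m})+\sigma_{\widehat m}+\mathcal R\lesssim\mathcal R.$$

For the forest, each subsample is an i.i.d. sample. If $c$ is small, $m^\circ$ is still a candidate on the subsample, so the subsample oracle bound is at most $\sqrt2\,\mathcal R$.

We have $\|\Lambda\|\lesssim\|\Lambda^*_{m^\circ}\|+b_{m^\circ}\lesssim1$ and $n\ge\mathcal R^{-2}\ge c^{-2}$. So $\|\Lambda\|\le\log n$ if $c$ is small. Truncation therefore does not increase the error, and every truncated tree has error at most $\log n$.

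The fraction of trees violating the single-tree bound has mean $\lesssim n^{-2}$. By Markov's inequality, it exceeds $1/n$ with probability $\lesssim1/n$. Otherwise the forest error is $\lesssim\mathcal R+(\log n)/n\lesssim\mathcal R$. ∎

## Appendix C. Proofs of Theorems 4.3 and 4.4

Write $\epsilon=\epsilon_{n,d}$, so that $n\epsilon^{2+d_0/\beta}=\log(nd)$. In this appendix, constants may depend on the parameters listed in the theorems.

**Proof of Theorem 4.3.** Take $m_j=\lceil\beta_j^{-1}\log_2(1/\epsilon)\rceil$ for $j\in\mathcal M_F$, and $m_j=0$ otherwise. Then $2^{|m|}\le2^{d_0}\epsilon^{-d_0/\beta}$, so $\sigma_m\lesssim\epsilon$. For small $\epsilon$, this also shows that $m\in\mathcal T$.

Let $f=\Lambda(t\mid\cdot)$, and let $\Pi^{(j)}$ be the factor of $\Pi_m$ acting on coordinate $j$. Its norm as an operator on bounded functions is at most $(q+1)^2$. Since $k_j\le q$, Taylor's theorem gives
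$$|f-\Pi^{(j)}f|\lesssim2^{-m_j\beta_j}\le\epsilon\qquad(j\in\mathcal M_F).$$
We have $\Pi_mf=\big(\prod_{j\in\mathcal M_F}\Pi^{(j)}\big)f$. Telescoping this product gives $b_m\lesssim\epsilon$. Theorem 4.2 completes the proof. ∎

**Proof of Theorem 4.4.** Let $\omega:\mathbb R\to[0,1]$ be smooth and supported in $(0,1)$, with $\omega(1/2)=1$. Put $h_j=1/\lceil\epsilon^{-1/\beta_j}\rceil$ for $j=1,\dots,d_0$.

Choose $\lfloor d/d_0\rfloor$ disjoint blocks of $d_0$ variables. For each block, partition its unit cube into boxes with sides $h_1,\dots,h_{d_0}$. To a block $(i_1,\dots,i_{d_0})$ and a box with lower corner $z$, associate the time-constant hazard
$$\lambda(x)=1+a\epsilon\prod_{j=1}^{d_0}\omega\{(x_{i_j}-z_j)/h_j\}.$$
Since $\epsilon h_j^{-\beta_j}\le2^{\beta_j}$, these models satisfy Assumption 2 for a small constant $a\le1$. Any two of their CHFs are at uniform distance at least $a\tau\epsilon$.

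Put $\gamma=d_0/(2\beta+d_0)$. The number $N_0$ of models satisfies
$$N_0\ge\frac d{2d_0}\,\epsilon^{-d_0/\beta}\ge\frac1{2d_0}\Big\{\frac{nd}{\log(nd)}\Big\}^{\gamma}.$$
So $\log N_0\ge(\gamma/2)\log(nd)$ for large $n$.

For $u\ge0$, the Kullback–Leibler divergence of the exponential law with rate $1+u$ from the one with rate $1$ is at most $u^2/2$. Censoring is a fixed randomized transformation of $(X,T)$, so it cannot increase the divergence. Each sample law therefore has divergence at most
$$\tfrac12na^2\epsilon^2\prod_jh_j\le\tfrac12a^2\log(nd)$$
from the model $\lambda\equiv1$.

By Fano's inequality, any rule for identifying the model has average error probability at least $1-a^2/\gamma-\log2/\log N_0$. This is at least $1/2$ for small $a$ and large $n$. An estimator with error less than $a\tau\epsilon/2$ would identify the model, which proves the theorem. ∎

## Appendix D. Proof of Theorem 5.1

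In Steps 1–3, implicit constants depend only on $(M,\zeta,\alpha)$.

*Step 1: preliminaries.* The processes
$$Z_1(t)=w(Y,X)N(t),\qquad Z_2(t)=w(t,X),\qquad Z_3(t)=w(t,X)1(Y<t)$$
are nondecreasing on $[0,\tau]$, with values in $[0,1/M]$.

For $\varepsilon\in(0,1)$, group the times $t$ by the value of $\lfloor EZ_k(t)/\varepsilon\rfloor$. Take the infimum and supremum of $Z_k$ over each group. This gives $O(1/\varepsilon)$ brackets $[Z^-,Z^+]$ that cover all the $Z_k(t)$. By monotone convergence, they satisfy $E(Z^+-Z^-)\le\varepsilon$.

For a half-space $\mathcal B$ appearing in $\Delta_j$, put
$$u_{\mathcal B}=E(1_{\mathcal B}Z_1)/|\mathcal B|,\qquad v_{\mathcal B}=E\{1_{\mathcal B}(Z_2-Z_3)\}/|\mathcal B|.$$
Then $\Lambda^w_{\mathcal B}=\int du_{\mathcal B}/v_{\mathcal B}$. We have $v_{\mathcal B}\ge M/\zeta$, and both functions are $\lesssim1$ in size and in variation.

Let $u$ be nondecreasing and right-continuous, with $u(0)=0$ and $u(\tau)\lesssim1$, and let $v\ge M/(2\zeta)$. Write
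$$\int\frac{du}v-\int\frac{du_{\mathcal B}}{v_{\mathcal B}}=\int\Big(\frac1v-\frac1{v_{\mathcal B}}\Big)du+\int\frac{d(u-u_{\mathcal B})}{v_{\mathcal B}}.$$
Integrating the last term by parts gives
$$\sup_{t\le\tau}\Big|\int_{(0,t]}\frac{du}v-\Lambda^w_{\mathcal B}(t)\Big|\lesssim\sup_{t\le\tau}|u-u_{\mathcal B}|+\sup_{t\le\tau}|v-v_{\mathcal B}|.\tag{9}$$

*Step 2: screening.* Combine the brackets with an $\varepsilon$-grid of cut points in each coordinate. Hoeffding's inequality gives
$$\sup_{\mathcal B,k,t}|(\mathbb P_n-E)1_{\mathcal B}Z_k(t)|\lesssim\varepsilon$$
outside an event of probability $\lesssim d\varepsilon^{-2}\exp(-2nM^2\varepsilon^2)$. Replacing $w$ by $\widehat w$ changes each sample mean by at most $\eta_n$.

Take $\varepsilon$ to be a small multiple of $\theta$, and take $c\le M^2\varepsilon^2$. By (9), $\max_j|\widehat\Delta_j-\Delta_j|\le\theta/2$ outside an event of probability $O(n^{-2})+\mathrm{pr}(\eta_n>c)$. In that case,
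$$\mathcal M_F\subseteq\widehat J\subseteq J_0:=\{j:\Delta_j\ge\theta/2\}.$$

*Step 3: the set $J_0$ is bounded.* Let $j\in J_0$. Apply (9) to the two sides of a cut that nearly attains $\Delta_j$. This yields a cut point $a_j$ and a variable $Z_k(t)$ with $|E\{h_j(X)Z_k(t)\}|\gtrsim\theta$, where
$$h_j(x)=\frac{1(x_j\ge a_j)}{1-a_j}-\frac{1(x_j<a_j)}{a_j}.$$
Since $|h_j|\le1/\alpha$, we may replace $Z_k(t)$ by a bracket endpoint $Z^-$, taking $\varepsilon$ to be a small multiple of $\theta$. There are $O(1/\theta)$ such endpoints.

For each endpoint, $E\{h_j(X)Z^-\}=\int h_jf$. Here $f(x)$ is the density of $X$ times $E(Z^-\mid X=x)$, so $|f|\le\zeta/M$. The functions $h_j$ have Lebesgue integral zero and depend on different coordinates. They are therefore orthogonal in $L_2([0,1]^d)$, with norms at most $1/\alpha$.

By Bessel's inequality, each endpoint serves $O(\theta^{-2})$ indices $j$. Hence $|J_0|\lesssim\theta^{-3}$.

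*Step 4: estimation.* Fix a deterministic set $J$ with $\mathcal M_F\subseteq J\subseteq J_0$. The law of $T$ given $(X,C)$ depends only on $X_J$. So $T\perp C\mid X_J$, with the same CHF. The data $(X_J,Y,\delta)$ satisfy Assumption 1 with $\kappa=M/\zeta$.

Theorem 4.3 therefore applies with $d=r=|J|\lesssim\theta^{-3}$. It gives the stated rate for large $n$, for both the tree and the forest. Small $n$ is covered by enlarging $M_3$. There are at most $2^{|J_0|}$ such sets $J$, and on the event of Step 2 the set $\widehat J$ is one of them. A union bound completes the proof. ∎
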